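# Stable cosmic acceleration from nearly pressureless matter in energy-momentum powered gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy-momentum powered gravity (EMPG), defined by the term $\alpha(T_{\mu\nu}T^{\mu\nu})^\eta$, can accelerate a dust-only Universe without a cosmological constant. The known solutions discard the second metric derivative of $\mathcal L_{\rm m}=p$, which diverges for dust. They fit the data only for $|\eta|\lesssim0.01$, and for $\eta\neq0$ they are unstable or singular. We keep this derivative and give the matter an arbitrarily small $w=p/\rho>0$. For $\eta\ne0$, we prove that a stable, ever-expanding, accelerating solution exists if and only if $\alpha<0$ and $0<\eta<\frac12$. Throughout this range the squared sound speed lies between $0$ and $w$, and the expansion and linear growth approach those of $\Lambda$CDM as $w\to0$, with explicit error bounds. We then include baryons and radiation, with all cross terms. For sufficiently small $w$, a stable and subluminal history from the radiation era to de Sitter space survives if and only if $\eta\le\frac13$. For a polytropic gas the mechanism also works at $\eta=\frac12$, where $\alpha$ is dimensionless.

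## I. Introduction

The late-time acceleration of the Universe is usually attributed either to dark energy or to a change in the geometric part of general relativity (GR). A third possibility is to change the way ordinary matter enters the action, for instance through a function of $T_{\mu\nu}T^{\mu\nu}$ [1,2]. Akarsu, Katırcı and Kumar [3] showed that the power law $\alpha(T_{\mu\nu}T^{\mu\nu})^\eta$, called EMPG, accelerates a Universe containing only dust (see also Ref. [4]). From Hubble parameter data they obtained $\eta=-0.003\pm0.023$ at 95% confidence. Further background tests [5,6] narrowed this to about $|\eta|<0.01$. The allowed models thus lie close to $\eta=0$, where the new term is simply a cosmological constant. Perturbations were studied in Refs. [7,8], in the latter with a separate $\Lambda$ driving the acceleration.

The field equations behind these results omit the second metric derivative of $\mathcal L_{\rm m}=p$. This derivative does not vanish. It contains the inverse squared sound speed and diverges for dust [9,10]. Consistent variations based on off-shell fluid actions have since been given for trace couplings [11]. Marciu [12] retained the term in a scalar-tensor form of $f(R,T_{\mu\nu}T^{\mu\nu})$ gravity, and reported that the de Sitter solution for $\mathcal L_{\rm m}=p$ is a repeller. Akarsu, Bulduk and Katırcı [13] showed that at $\eta=\frac12$ the exact variation only rescales a fluid of constant $w$; their two-fluid analysis excludes the cross terms between species. A de Sitter attractor at nonzero matter density has also been found in the homogeneous dynamics of an $f(R,\mathcal L_{\rm m})$ model [14]. To our knowledge, no stable cosmology in which the EMPG term drives the acceleration has been given for $\eta\neq0$.

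Here we show that the divergent term provides one. It makes the coldest fluid in the Universe approach a minimum of its effective Lagrangian. The behavior of a fluid near such a minimum, as dust plus a cosmological constant, is known from the ghost condensate [15] and from Scherrer's purely kinetic k-essence [16]. What is new is that the EMPG action produces this minimum from ordinary matter, with no added field. We also determine the exact range of powers for which it does so stably, both for one fluid and in the presence of radiation.

Section II gives the exact field equations. Section III treats a single nearly pressureless fluid, and Sec. IV adds baryons and radiation. Section V bounds the growth of structure, and Sec. VI concludes. The estimates needed in Sec. IV are proved in the Appendix.

## II. EMPG with the exact fluid variation

We use the action of Ref. [3],

$$S=\int\Big[\frac{R}{2\kappa}+\alpha(T_{\mu\nu}T^{\mu\nu})^\eta+\mathcal L_{\rm m}\Big]\sqrt{-g}\,d^4x ,\tag{1}$$

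and the same choice $\mathcal L_{\rm m}=p$. To vary it we need $p$ off shell, and we take Schutz's form [17,18],

$$\mathcal L_{\rm m}=p(\mu),\qquad \mu=\sqrt{-g^{\mu\nu}V_\mu V_\nu},\qquad V_\mu=\partial_\mu\varphi+\lambda\,\partial_\mu\sigma .\tag{2}$$

Then $T_{\mu\nu}=h\,u_\mu u_\nu+p\,g_{\mu\nu}$, where

$$u_\mu=V_\mu/\mu,\qquad n=p'(\mu),\qquad h=\rho+p=\mu n .$$

We write $c_b^2=dp/d\rho$ for the squared sound speed of the unmodified fluid and $\tau=\sqrt{\rho^2+3p^2}$. A constant $w=p/\rho>0$ corresponds to $\rho\propto\mu^{1+1/w}$. Exact dust is not of the form (2), so we treat it as the limit $w\to0$.

Since $T_{\mu\nu}T^{\mu\nu}=\tau^2$ holds off shell, the last two terms of Eq. (1) combine into another Schutz Lagrangian,

$$P(\mu)=p+\alpha\tau^{2\eta}.\tag{3}$$

The exact field equations are therefore

$$G_{\mu\nu}=\kappa\,(Wu_\mu u_\nu+Pg_{\mu\nu}),\qquad \nabla_\mu(Nu^\mu)=0,\tag{4}$$

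where

$$N=P'=n(1-y),\qquad W=\mu N=h(1-y),\qquad y=-2\eta\alpha\,\tau^{2\eta-2}\Big(\frac{\rho}{c_b^2}+3p\Big).\tag{5}$$

The gravitating energy density is $E=W-P$. Perturbations propagate with the squared speed

$$c^2=\frac{dP}{dE}=\frac{P'}{\mu P''},$$

and ghost and gradient instabilities are absent when $W>0$ and $0<c^2<\infty$ [19]. This is what we mean by *stable*; the usual Jeans growth is of course allowed. For a spatially flat Robertson-Walker metric,

$$3H^2=\kappa E,\qquad 2\dot H=-\kappa W,\qquad N\propto a^{-3}.\tag{6}$$

The equations of Ref. [3] follow on replacing $1/c_b^2$ by $1$ in Eq. (5). For dust they give (cf. Refs. [7,8])

$$c^2=\frac{\xi}{(2\eta-1)(1+\xi)},\qquad \xi=2\eta\alpha'\Big(\frac{\rho}{\rho_0}\Big)^{2\eta-1},\tag{7}$$

with $\alpha'>0$ the coupling defined there. For $0<\eta<\frac12$ this is negative at all densities. For $\eta<0$ it diverges at $\xi=-1$, which that solution reaches at a finite scale factor. Hence none of the dust models of Ref. [3] with $\eta\ne0$ is stable at all times.

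## III. Late-time acceleration from a single cold fluid

### A. The viable range of $\alpha$ and $\eta$

Let $0<w\le1$ be constant and $\eta\neq0$. Equations (3) and (5) become

$$y=-\frac{2\eta\alpha}{w}(1+3w^2)^\eta\rho^{2\eta-1},\qquad P=w\rho\Big(1-\frac{y}{2\eta}\Big),\qquad W=(1+w)\rho(1-y).\tag{8}$$

**Result 1.** *A flat solution that expands to $a\to\infty$, remains stable, and accelerates at some time exists if and only if $\alpha<0$ and $0<\eta<\frac12$.*

We first show necessity. Stability means $P'>0$ and $P''>0$. By Eq. (6), $\mu$ then decreases to a limit $\mu_\infty\geq0$ at which $P'\to0$, and $P$ decreases with it. Acceleration requires $E+3P=W+2P<0$, so the limit of $P$ must be negative. In particular, $\alpha\ne0$.

The two terms of $P$ are proportional to $\mu^{1+1/w}$ and $\mu^{2\eta(1+1/w)}$. If $\mu_\infty=0$, then $P'\to0$ requires the second exponent to exceed one. This gives $P\to0$, a contradiction. Hence $\mu_\infty>0$, and $y=1$ there. By Eq. (8), the limit of $P$ is $w\rho\,(2\eta-1)/2\eta$, which is negative only for $0<\eta<\frac12$. Finally, $y=1$ requires $\alpha<0$.

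For sufficiency, put $s=1-2\eta\in(0,1)$ and define $\rho_*$ and $\rho_\Lambda$ by

$$y=\Big(\frac{\rho_*}{\rho}\Big)^{s},\qquad \rho_\Lambda=-P(\rho_*)=\frac{s\,w\rho_*}{2\eta}.\tag{9}$$

Any value $\rho_\Lambda>0$ is obtained by choosing

$$\alpha=-(1+3w^2)^{-\eta}\Big(\frac{w}{2\eta}\Big)^{2\eta}\Big(\frac{\rho_\Lambda}{s}\Big)^{s}.\tag{10}$$

On the branch $\rho>\rho_*$ we have $0<y<1$ and $W>0$. The conservation law reads

$$a^{-3}\propto\rho^{1/(1+w)}(1-y),\tag{11}$$

so $\rho$ falls monotonically from $\infty$ to $\rho_*$ as $a$ runs from $0$ to $\infty$. Differentiating Eq. (8) gives

$$\frac{dP}{d\rho}=w(1-y),\qquad \frac{dE}{d\rho}=1-y+(1+w)sy .$$

Therefore

$$c^2=\frac{w(1-y)}{1-y+(1+w)sy},\qquad 0<c^2<w .\tag{12}$$

The energy density decreases to $\rho_\Lambda>0$. The deceleration parameter $q=-1+3W/2E$ is a ratio of linear functions of $y$, and decreases monotonically from $(1+3w)/2$ to $-1$. This proves Result 1.

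At early times $y\to0$ and GR is recovered. At late times $\rho$ saturates, as it also does in Ref. [3] for $\eta>0$, but now the solution is stable throughout.

### B. The $\Lambda$CDM limit for every $0<\eta<\frac12$

Integrating Eq. (12) from $\rho_*$ gives

$$0<P+\rho_\Lambda<w\,(E-\rho_\Lambda).\tag{13}$$

This is a property of the equation of state, so it holds for inhomogeneous configurations on this branch as well. As $w\to0$ at fixed $\rho_\Lambda$, Eqs. (4) tend to the equations for dust and a cosmological constant. The divergence of $1/c_b^2$ is absorbed by $\alpha\propto w^{2\eta}$ and $\rho_*\propto1/w$, while $E$ and $P$ remain finite.

By Eq. (13) and $dE/d\ln a=-3W$, the logarithmic slope of $E-\rho_\Lambda$ lies between $-3(1+w)$ and $-3$. Set $a=1$ today, and define $\Omega_\Lambda=\kappa\rho_\Lambda/3H_0^2$ and $\Omega_{\rm m}=1-\Omega_\Lambda$. Then for $z\ge0$,

$$\Omega_{\rm m}(1+z)^3\le\frac{H^2}{H_0^2}-\Omega_\Lambda\le\Omega_{\rm m}(1+z)^{3(1+w)}.\tag{14}$$

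These bounds do not contain $\eta$. The departure from $\Lambda$CDM is controlled by the coldness of the matter alone.

At late times the sound speed is much smaller than Eq. (12) suggests. Multiplying its numerator and denominator by $(1+w)\rho$, and using $\rho y\ge\rho_*$, we find

$$c^2\le\frac{wW}{W+2\eta\rho_\Lambda/w}.\tag{15}$$

Thus $c^2=O(w^2)$ today.

### C. Acceleration from a dimensionless coupling

At $\eta=\frac12$, known as the scale-independent model [20], $\alpha$ is a pure number. This value is excluded for constant $w$, but not for a gas that cools as it expands.

For any equation of state, $c^{-2}=d\ln N/d\ln\mu$, and Eq. (5) gives

$$\frac1{c^2}=\frac1{c_b^2}-\frac{\mu\,y'(\mu)}{1-y}.\tag{16}$$

Hence $0<c^2<c_b^2$ wherever $y<1$ and $y'<0$.

Consider a polytrope with $p=Bn^\gamma$, $\rho=mn+p/(\gamma-1)$ and $1<\gamma\le2$. The ratio $w=p/\rho$ increases with density from $0$ to $\gamma-1$, and $c_b^2=\gamma w/(1+w)<1$. For $\eta=\frac12$ and $\alpha<0$,

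$$y=|\alpha|\frac{1+w+3\gamma w^2}{\gamma w\sqrt{1+3w^2}},\qquad \frac{d\ln y}{d\ln w}=-\frac{1+3(2-\gamma)w^2+3w^3}{(1+w+3\gamma w^2)(1+3w^2)}<0 .\tag{17}$$

If $|\alpha|<(\gamma-1)/\sqrt{1+3(\gamma-1)^2}$, then $y=1$ at exactly one value $w_*\in(0,\gamma-1)$. On the branch $w>w_*$, the density $N$ increases from $0$ to $\infty$. The solution on this branch is stable and subluminal, and it tends to de Sitter space with

$$\rho_\Lambda=-P(w_*)=p_*\,\frac{\gamma-1-w_*}{1+w_*+3\gamma w_*^2}>0 .\tag{18}$$

For $|\alpha|\ll1$ we have $w_*\simeq|\alpha|/\gamma$ and $\rho_\Lambda\simeq(\gamma-1)p_*$. The dark energy scale is then the pressure of the gas at the moment when $c_b^2$ has dropped to $|\alpha|$. No dimensionful constant has been added to the action.

## IV. Viable cosmologies with baryons and radiation

We now take $\mathcal L_{\rm m}=\sum_ip_i(\mu_i)$, with one Schutz fluid for each species, and insert the *total* $T_{\mu\nu}$ in Eq. (1). The coldest fluid, labeled $c$, has $w_c=w$. The others, labeled $j$, have fixed $w_j\in(0,\frac13]$, and at least one of them is radiation. The indices $i,l$ run over all fluids. With $\rho$, $p$ and $h$ denoting sums over species,

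$$T_{\mu\nu}T^{\mu\nu}=\tau^2+2\sum_{i<l}h_ih_l\big[(u_i\cdot u_l)^2-1\big].\tag{19}$$

We take $0<\eta<\frac12$ and fix $\alpha$ by Eq. (10).

### A. Background and perturbation equations

The bracket in Eq. (19) is quadratic in the relative velocities, so the background is governed by $P(\mu_i)=p+\alpha\tau^{2\eta}$. Define $\epsilon=2\eta|\alpha|\tau^{2\eta-1}$. Each potential $\varphi_i$ gives a conserved charge with density

$$N_i=\frac{\partial P}{\partial\mu_i}=n_i(1-y_i),\qquad y_i=\frac{\epsilon}{\tau}\Big(\frac{\rho}{w_i}+3p\Big).\tag{20}$$

We put $W_i=\mu_iN_i=h_i(1-y_i)$. The Friedmann equation is $3H^2=\kappa E$, with $E=\sum_iW_i-P$. We require $N_i>0$, as in the standard early Universe. Since $n_i\propto\rho_i^{1/(1+w_i)}$, the laws $N_i\propto a^{-3}$ become

$$\rho_i(1-y_i)^{1+w_i}=\bar\rho_i(a)\equiv\bar\rho_{i,0}\,a^{-3(1+w_i)} .\tag{21}$$

Here the $\bar\rho_i$ are the densities the same fluids would have in GR.

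The matter Lagrangian contains no derivatives of the metric. Tensor modes therefore obey the GR equation, and the propagation speeds of the scalar modes can be read off in a local inertial frame. Write $\varphi_i=-\mu_i(t+\chi_i)$ there. To second order,

$$\frac{\delta\mu_i}{\mu_i}=\dot\chi_i-\frac12|\nabla\chi_i|^2,\qquad (u_i\cdot u_l)^2-1=|\nabla\chi_i-\nabla\chi_l|^2 .$$

The quadratic Lagrangian is then $\frac12\mathcal K(\dot\chi)-\frac12\sum_{b=1}^3\mathcal G(\partial_b\chi)$, where

$$\mathcal G(x)=\sum_iW_ix_i^2+\frac{2\epsilon}{\tau}\sum_{i<l}h_ih_l(x_i-x_l)^2,\tag{22}$$

$$\mathcal K(x)=\sum_{i,l}\mu_i\mu_l\frac{\partial^2P}{\partial\mu_i\partial\mu_l}x_ix_l=\sum_i\frac{W_i}{w_i}x_i^2+\frac{\epsilon}{\tau}\big(sX^2-3Y^2\big).\tag{23}$$

In the last expression,

$$\delta\rho_i=\frac{h_ix_i}{w_i},\qquad \delta p_i=h_ix_i,\qquad X=\frac{\rho\,\delta\rho+3p\,\delta p}{\tau},\qquad Y=\frac{\rho\,\delta p-p\,\delta\rho}{\tau}.\tag{24}$$

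Equation (23) follows from

$$\delta\tau=X,\qquad \tau\,\delta^2\tau=\rho\,\delta^2\rho+3p\,\delta^2p+3Y^2,\qquad \delta^2p_i=w_i\,\delta^2\rho_i=\frac{h_ix_i^2}{w_i}.$$

The squared sound speeds are the eigenvalues of $\mathcal G$ relative to $\mathcal K$. The form $\mathcal G$ is positive definite. Thus the system is stable exactly when $\mathcal K>0$, and it is also subluminal when $\mathcal K>\mathcal G$. The only negative contribution is $-3Y^2$, which vanishes identically for a single fluid of constant $w$.

### B. The threshold $\eta=\frac13$

**Result 2.** *Fix $\eta\in(0,\frac12)$, the $w_j$, and positive values of $\rho_\Lambda$ and the $\bar\rho_{i,0}$. The following holds for all sufficiently small $w>0$.*

*(i) If $\eta\le\frac13$, Eqs. (21) have exactly one solution with all $y_i<1$ for each $a>0$. It is smooth in $a$, and all its squared sound speeds lie in $(0,1)$. It approaches GR as $a\to0$ and de Sitter space as $a\to\infty$, and it satisfies*

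$$1\le\frac{3H^2/\kappa-\rho_\Lambda}{\sum_i\bar\rho_i}\le(1+w)\Big(4+\frac{8\rho_*}{\bar\rho_c}\Big)^{w}.\tag{25}$$

*(ii) If $\eta>\frac13$, every continuous solution on $0<a\le1$ with all $y_i<1$ passes through an epoch at which $\mathcal K$ has a negative direction. No stable history exists.*

The proof is in the Appendix. In case (i) we have $\rho_*\le2\rho_\Lambda/w$. The right-hand side of Eq. (25) is therefore $1+O(w\ln w^{-1})$, uniformly over the whole past $z\ge0$. The radiation era, matter-radiation equality and the onset of acceleration all agree to this accuracy with GR for the same fluids plus $\Lambda$.

The threshold has a simple origin. For small $w$, the cold fluid reaches $y_c\simeq1$ while radiation still dominates $\rho$. Its own contribution $W_c/w$ to $\mathcal K$ is then negligible. What remains is proportional to $1-2\eta-3(p/\rho)^2$, and with $p/\rho\to\frac13$ this requires $\eta\le\frac13$. The warmer fluids never approach $y_j=1$, because $y_c<1$ forces $y_j=O(w/w_j)$.

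## V. Observational implications

A model that unifies dark matter and dark energy can reproduce the background and still be excluded by structure formation, as happens for the generalized Chaplygin gas [21]. We therefore bound the growth of perturbations in the single-fluid model of Secs. III A and III B.

For a barotropic fluid, the Newtonian potential $\Phi$ and the comoving curvature perturbation $\zeta$ obey [19]

$$\dot U=M\zeta,\qquad \dot\zeta=-\frac{c^2k^2}{a^2M}U,\qquad U=\frac{a\Phi}{H},\qquad M=\frac{\kappa aW}{2H^2}>0 .\tag{26}$$

We normalize the growing mode by $\zeta\to1$ and $U\to0$ as $a\to0$. At $k=0$ it is

$$\Phi_0=1-\frac Ha\int_0^a\frac{da'}{H(a')},\qquad 0<\Phi_0<1,\qquad U_0=\frac{a\Phi_0}{H}.\tag{27}$$

Define

$$\Theta=k^2\int_0^{t_0}\frac{c^2U_0}{a^2M}\,dt ,$$

where $t_0$ is the present time, and suppose that $\Theta<1$. As long as $\zeta>0$, Eq. (26) gives in turn $U>0$, $\zeta\le1$, $U\le U_0$ and $\zeta\ge1-\Theta$. Hence $\zeta$ cannot reach zero before $t_0$, and $(1-\Theta)U_0\le U\le U_0$.

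To estimate $\Theta$, note that $a^3W\propto\mu$ decreases with time. For $a\le1$, Eq. (13) then gives $a^3W\ge\rho_{{\rm m},0}\equiv3\Omega_{\rm m}H_0^2/\kappa$. Using $\Phi_0<1$ and Eq. (15),

$$\Theta\le\frac{2k^2}{\kappa}\int_0^1\frac{c^2\,da}{a^3W}\le\frac{2k^2w}{\kappa}\int_0^\infty\frac{da}{\rho_{{\rm m},0}+2\eta\rho_\Lambda a^3/w}.$$

The last integral is elementary, since $\int_0^\infty dx/(1+x^3)=2\pi/(3\sqrt3)$.

It remains to compare $\Phi_0$ with $\Lambda$CDM at the same $H_0$ and $\Omega_{\rm m}$. By Eq. (14), $1\le H/H_{\Lambda{\rm CDM}}\le a^{-3w/2}$. Because $1/H_{\Lambda{\rm CDM}}$ increases with $a$, the second term of $\Phi_0$ in Eq. (27) lies between $a^{3w/2}/(1+3w/2)$ and $a^{-3w/2}$ times its $\Lambda$CDM value. That value is less than one. Combining these estimates gives the following.

**Result 3.** *For every $0<\eta<\frac12$, all $z\ge0$, and every $k$ for which $\Theta<1$,*

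$$1-\Theta\le\frac{\Phi}{\Phi_0}\le1,\qquad \Theta\le\frac{4\pi}{9\sqrt3}\,\frac{k^2}{H_0^2}\,\frac{w^{4/3}}{\Omega_{\rm m}^{2/3}(2\eta\Omega_\Lambda)^{1/3}},\tag{28}$$

$$|\Phi_0-\Phi_{\Lambda{\rm CDM}}|\le\Big(1+\frac{3w}{2}\Big)(1+z)^{3w/2}-1 .\tag{29}$$

The comoving perturbation of $E$ follows from the Poisson equation, $\delta E=-2k^2\Phi/(\kappa a^2)$, so it has the same relative accuracy.

As an illustration, take $\eta=\frac14$, $\Omega_{\rm m}=0.3$ and $w=10^{-9}$. Equation (14) keeps $H^2$ within $3\times10^{-8}$ of $\Lambda$CDM, in relative terms, up to $z=1100$. Equation (28) gives $\Theta<2.4\times10^{-3}$ for all $k\le10\,h\,{\rm Mpc}^{-1}$. This power is 25 times the best background limit obtained from the truncated equations [6].

More generally, for any $\eta\in(0,\frac12)$, a sufficiently cold fluid reproduces to any prescribed accuracy the $\Lambda$CDM predictions for a finite set of late-time distance and linear growth measurements. In the exactly varied theory, such data constrain $w$ and cannot by themselves confine $\eta$ to a neighborhood of zero.

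## VI. Concluding remarks and future perspectives

We have shown that the central idea of Ref. [3], acceleration from cold matter alone, has a stable realization in EMPG. It requires keeping the term that had been discarded because it diverges for dust. The narrow window $|\eta|\lesssim0.01$, which contains no everywhere stable model except $\eta=0$, is replaced by $0<\eta<\frac12$ for one fluid. With baryons and radiation coupled through the same term, the range is $0<\eta\le\frac13$ in the cold limit. Both ranges are sharp.

The results have definite limits. They refer to the pressure action (2); other off-shell fluid actions define different theories once the EMPG term is present [11,13]. The value of $\rho_\Lambda$ is traded for $\alpha$ and is not explained. The background never becomes phantom, since $W>0$. Stability has been established for classical linear perturbations, and we have not addressed caustics or the quantum cutoff of the condensate. All species have been treated as perfect fluids, the growth bound has been proved for a single fluid, and no fit to data has been performed.

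A kinetic treatment of photons and neutrinos is the natural next step, as it would give the microwave background spectra and quantitative upper limits on $w$. It would also be worthwhile to extend the dimensionless model of Sec. III C to several fluids, where the radiation threshold must be reconsidered for an evolving equation of state.

## Appendix: Proof of Result 2

Throughout, $w$ is small, and the constants implied by $O(\cdot)$ are independent of $w$ and $a$. We write $r=\rho_c/\rho$ and $\omega=p/\rho\in[w,\frac13]$.

### 1. Bounds on any solution

Since $y_c<1$, Eq. (20) gives

$$\frac\epsilon\tau<\frac w\rho,\qquad y_j\le\frac{4w}{3w_j}\le\frac14,\qquad \bar\rho_j\le\rho_j\le2\bar\rho_j .\tag{A1}$$

From Eqs. (8), (9) and (20),

$$y_c=\Big(\frac{\rho_*}{\rho}\Big)^s\frac{1+3w\omega}{(1+3\omega^2)^{1-\eta}(1+3w^2)^\eta}.\tag{A2}$$

The denominator of the last factor is at most $\frac43$. It is also at least $\sqrt{(1+3\omega^2)(1+3w^2)}\ge1+3w\omega$. Hence

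$$\frac34\Big(\frac{\rho_*}{\rho}\Big)^s\le y_c\le\Big(\frac{\rho_*}{\rho}\Big)^s .\tag{A3}$$

In parts 1–3 we now assume $\eta\le\frac13$, that is, $s\ge\frac13$. Then $y_c<1$ implies $\rho>\rho_*/3$, and $y_c\ge\frac12$ implies $\rho\le8\rho_*$. With Eq. (21),

$$\bar\rho_c\le\rho_c\le\max(4\bar\rho_c,\,8\rho_*).\tag{A4}$$

We claim that every solution, at every $a$, falls into one of two cases:

$$\text{(I)}\quad r<\tfrac12\sqrt w\ \text{ and }\ 1-y_c\ge\sqrt w;\qquad\qquad\text{(II)}\quad r\ge\tfrac12\sqrt w .$$

Suppose instead that $r<\frac12\sqrt w$ and $1-y_c<\sqrt w$. Then $\rho\le8\rho_*$, and Eq. (21) gives

$$\bar\rho_c\le\tfrac12w\rho\le4w\rho_*\le8\rho_\Lambda .$$

So $a$ is bounded below by a positive constant independent of $w$, and $\sum_j\rho_j=O(1)$ by Eq. (A1). But $\sum_j\rho_j=(1-r)\rho\ge\rho_*/6$, which diverges as $w\to0$. This proves the claim.

### 2. Stability and subluminality

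Put

$$D=\sum_j\frac{h_jx_j^2}{w_j},\qquad Z=\sum_j|\delta\rho_j| .$$

By the Cauchy-Schwarz inequality, $Z^2\le D\sum_jh_j/w_j$. With Eq. (A1) this gives

$$\frac\epsilon\tau Z^2=O(w)\,D .\tag{A5}$$

Next, $\sum_{i<l}h_ih_l(x_i-x_l)^2\le h\sum_ih_ix_i^2$, and $2h<3\rho$. Therefore

$$\mathcal G\le W_cx_c^2+\Big(\frac13+w\Big)D+\frac{3\epsilon\rho}{\tau}h_cx_c^2 .$$

Subtracting this from Eq. (23) and using $y_j=O(w)$, we obtain

$$\mathcal K-\mathcal G\ge\Big(\frac1w-1\Big)W_cx_c^2+\Big(\frac23-O(w)\Big)D+\frac\epsilon\tau Q,\tag{A6}$$

where

$$Q=sX^2-3Y^2-3\rho h_cx_c^2 .$$

*Case I.* Since $|\rho w_i-p|\le\tau/3$, we have $3Y^2\le\frac23(\delta\rho_c^2+Z^2)$. Using Eq. (A1) and $W_c\ge\sqrt w\,h_c$,

$$\frac{2\epsilon}{3\tau}\delta\rho_c^2\le\frac{2(1+w)r}{3w}h_cx_c^2\le\frac{1+w}{3w}W_cx_c^2,\qquad \frac{3\epsilon\rho}{\tau}h_cx_c^2\le3\sqrt w\,W_cx_c^2 .$$

Together with Eqs. (A5) and (A6), these give

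$$\mathcal K-\mathcal G\ge\Big(\frac2{3w}-O(1)\Big)W_cx_c^2+\Big(\frac23-O(w)\Big)D .$$

*Case II.* Solving the definition of $X$ for $\delta\rho_c$ gives

$$\delta\rho_c=\frac{\tau X-\sum_j(\rho+3w_jp)\,\delta\rho_j}{\rho+3wp}.\tag{A7}$$

Substituting this into $Y$, we find

$$Y=-bX+S,\qquad b=\frac{p-w\rho}{\rho+3wp},\qquad S=\frac{\tau\sum_j(w_j-w)\,\delta\rho_j}{\rho+3wp}.\tag{A8}$$

Here $|S|\le Z$ and $0\le b\le(1-r)/3$. Since $s\ge\frac13$, it follows that $s-3b^2\ge r/3$. Hence

$$sX^2-3Y^2\ge\frac r3X^2-2|X|Z-3Z^2\ge\frac r6X^2-\frac9rZ^2 .$$

Equation (A7) gives $\delta\rho_c^2\le4(X^2+Z^2)$. Using $r^2\ge w/4$,

$$3\rho h_cx_c^2\le\frac{3w^2}{r}\delta\rho_c^2\le48wr\,(X^2+Z^2)\le\frac r6(X^2+Z^2).$$

Thus $Q\ge-10Z^2/r$, and Eqs. (A5) and (A6) give

$$\mathcal K-\mathcal G\ge\Big(\frac1w-1\Big)W_cx_c^2+\Big(\frac23-O(\sqrt w)\Big)D .$$

In both cases $\mathcal K>\mathcal G>0$ for $x\neq0$.

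### 3. Existence, uniqueness and the expansion rate

The Jacobian of the map $\mu_i\mapsto N_i$ is the Hessian of $P$, which by part 2 is nonsingular at every solution. Each solution therefore continues locally, uniquely and smoothly in $a$. By Eqs. (21), (A1) and (A4), the solutions for $a$ in a compact subinterval of $(0,\infty)$ lie in a compact subset of $\{\rho_i>0,\ y_c<1\}$. Consequently the number of solutions is finite and independent of $a$.

Every solution lies in the set $\{\rho_i\ge\bar\rho_i\}$. As $a\to0$, the $y_i$ and their derivatives with respect to $\ln\rho_l$ tend to zero uniformly on this set, by Eq. (A3). The map

$$\ln\rho_i\mapsto\ln\bar\rho_i-(1+w_i)\ln(1-y_i)$$

is then a contraction of the set into itself. So there is exactly one solution for small $a$, and hence for all $a$. It satisfies $\rho_i/\bar\rho_i\to1$ as $a\to0$.

As $a\to\infty$ we have $\rho_j\to0$, while $\rho_c$ stays bounded above and away from zero. Equation (21) gives $y_c\to1$, and Eq. (A2) gives $\rho_c\to\rho_*$. Thus $W_i\to0$ and $E\to\rho_\Lambda$.

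Along the solution,

$$dE=\sum_i\mu_i\,dN_i=\sum_i(1-y_i)^{-w_i}\,d\bar\rho_i .$$

Every coefficient is at least one, which proves the lower bound in Eq. (25). For the warmer fluids, Eq. (A1) gives $(1-y_j)^{-w_j}\le e^{2w}\le(1+w)4^w$. For the cold fluid, set $\nu=w/(1+w)$. Then $(1-y_c)^{-w}=(\rho_c/\bar\rho_c)^\nu$, and by Eq. (A4) its contribution to $E-\rho_\Lambda$ is at most

$$\int_0^{\bar\rho_c}\Big(4+\frac{8\rho_*}{v}\Big)^\nu dv\le(4\bar\rho_c+8\rho_*)^\nu\int_0^{\bar\rho_c}v^{-\nu}dv=(1+w)\,\bar\rho_c\Big(4+\frac{8\rho_*}{\bar\rho_c}\Big)^\nu .$$

This proves the upper bound and completes statement (i).

### 4. Failure for $\eta>\frac13$

Now $s<\frac13$, so we can fix $\omega_1\in(0,\frac13)$ with $3\omega_1^2>s$. Equations (A1)–(A3), (A7) and (A8) remain valid. In particular, $\rho\ge(3/4)^{1/s}\rho_*$, which diverges as $w\to0$.

Consider any continuous solution. As $a\to0$, all $y_i\to0$ and radiation dominates, so $\omega\to\frac13$. At $a=1$ the $\rho_j$ are bounded, so $\omega=O(w)$. Hence $\omega=\omega_1$ at some $a_w\in(0,1)$.

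At this epoch, $\sum_j\rho_j\ge3(\omega_1-w)\rho\to\infty$ as $w\to0$. By Eq. (A1), $a_w\to0$. Radiation therefore dominates the warmer fluids, and $r\to1-3\omega_1>0$. Moreover, $\bar\rho_c$ becomes negligible compared with the radiation density, so

$$(1-y_c)^{1+w}=\frac{\bar\rho_c}{\rho_c}\to0 .$$

Take $x_c=1$ and all $x_j=0$. Then $S=0$ and $X=(\rho+3wp)h_c/(w\tau)$, and Eq. (23) gives

$$\frac{w\,\mathcal K}{h_c}=1-y_c+y_c\,\frac{h_c(\rho+3wp)}{\tau^2}\,(s-3b^2)\ \longrightarrow\ \frac{(1-3\omega_1)(s-3\omega_1^2)}{1+3\omega_1^2}<0 .$$

This proves statement (ii).
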